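\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Perm}{\mathsf{P}}
\newcommand{\double}[2]{\{\!\!\{#1,#2\}\!\!\}}
\newcommand{\triple}[3]{\{\!\!\{#1,#2,#3\}\!\!\}}

\begin{document}

\title{The intersection bibracket of a Poincar\'e pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massuyeau and Turaev defined a Gerstenhaber bibracket in the Pontryagin algebra of a smooth oriented manifold with boundary by intersecting families of loops. We construct this bibracket for every Poincar\'e pair of dimension $\geq 3$ over any commutative ring, at the level of chains up to homotopy, and we prove that it is a homotopy invariant of the pair. When the boundary is a sphere, we determine exactly which homotopy equivalences preserve the bibracket. For a punctured simply connected manifold, we compute it in characteristic zero from a Poincar\'e duality model.
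\end{abstract}

\maketitle

\section*{Introduction}

Goldman's bracket of curves on a surface \cite{Go} was extended to all dimensions by Chas and Sullivan \cite{CS}. The operations of the resulting theory are defined by transversality, and it is a delicate matter to decide how much of the manifold they remember. The loop product and the string bracket are homotopy invariants \cite{CKS}, whereas the loop coproduct is not \cite{Na}.

This paper settles the same question for the \emph{intersection bibracket} of Massuyeau and Turaev \cite{MT3}. Let $M$ be a smooth oriented manifold of dimension $n\geq 3$, and let $\Omega$ be its space of loops based at a point $\star\in\partial M$. Cutting and reconnecting two families of loops where they meet gives a map
$$
\Upsilon: H_*(\Omega)\otimes H_*(\Omega)\longrightarrow H_{*+2-n}(\Omega\times\Omega).
$$
The main theorem of \cite{MT3} says that, over a field, $\Upsilon$ is a Gerstenhaber bibracket in the Pontryagin algebra $H_*(\Omega)$, that is, a graded double Poisson bracket in the sense of Van den Bergh \cite{VdB}. It also says that $\Upsilon$ is preserved by oriented diffeomorphisms. Massuyeau and Turaev ask whether this bibracket detects smooth structures, whether it exists for PL and topological manifolds, and whether it is homotopy invariant and has a homotopy-theoretic definition. They also ask how it is related to the bracket of \cite{BCER} on the cobar construction of a Poincar\'e duality model. We answer these questions.

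We work with \emph{Poincar\'e pairs} over a commutative ring $\kk$: pairs $(X,Y)$ satisfying Poincar\'e--Lefschetz duality for all local systems of $\kk$-modules (Section~\ref{pairs}). Examples are the compact connected $\kk$-oriented topological manifolds with boundary, the finite polyhedra which are oriented homology manifolds over $\kk$ with boundary, and the oriented Poincar\'e pairs of Wall \cite{Wa}.

\medskip\noindent
\textbf{Theorem A.} {\it Let $(X,Y)$ be a Poincar\'e pair of dimension $n\geq3$ over $\kk$, and let $\Omega$ be the space of loops in $X$ based at a point of $Y$.
\begin{itemize}
\item[(i)] The chain algebra $C_*(\Omega;\kk)$ carries a canonical bibracket of degree $2-n$ which satisfies the axioms of a Gerstenhaber bibracket up to chain homotopy.
\item[(ii)] This bibracket is preserved by every based map of pairs of degree one which induces an isomorphism of Pontryagin algebras.
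\item[(iii)] If $X$ is a compact smooth oriented manifold and $Y=\partial X$, then the induced operation in homology is $\Upsilon$.
\end{itemize}}
\medskip

If $H_*(\Omega;\kk)$ is flat, for instance if $\kk$ is a field, then (i) gives a Gerstenhaber bibracket in the Pontryagin algebra. By \cite[Chapter~1]{MT3}, it gives Gerstenhaber brackets in all the representation algebras. For manifolds, all these brackets are thus invariants of the oriented homotopy type of $(M,\partial M,\star)$, and they do not detect smooth structures. Non-compact manifolds are treated in Section~\ref{remarks}.

When $Y\simeq S^{n-1}$, the oriented boundary determines a class $\mu\in H_{n-2}(\Omega)$, and the dependence on the boundary can be described completely.

\medskip\noindent
\textbf{Theorem B.} {\it
\begin{itemize}
\item[(i)] Let $(X,Y)$ and $(X',Y')$ be Poincar\'e pairs of dimension $n\geq3$ with spherical boundaries. A based homotopy equivalence $f:X\to X'$, not assumed to respect the boundaries, preserves the bibrackets if and only if $f_*\mu=\mu'$.
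\item[(ii)] Let $M$ be the exterior of a ball in a closed simply connected oriented manifold $W$ of dimension $n\geq 4$, and let $\kk$ be a field of characteristic zero. Then the intersection bibracket of $M$ is induced by the constant bibracket on the cobar construction of a Poincar\'e duality model of $W$ with its top class removed.
\end{itemize}}
\medskip

The proofs rest on one observation. Let $A$ and $B$ be free models for the chains on the loop spaces of $X$ and $Y$. By duality, a derivation $A\to A\otimes A$ is determined up to homotopy by its restriction to $B$. The duality of $Y$ provides a derivation $u=u'\otimes u'':B\to B\otimes B$, which one may think of as cutting loops where they cross the base point. We define $\double{a}{-}$ as the extension to $A$ of the derivation
$$
y\longmapsto \pm\, u'(y)\,a\otimes u''(y)\mp u'(y)\otimes a\,u''(y)\qquad (y\in B).
$$
Every axiom can then be checked on $B$. Both the antisymmetry and the Jacobi identity follow from the coassociativity of $u$, and the obstruction to coassociativity is a homology class of $Y$ of negative degree $2-n$. Transversality is used only in the comparison with $\Upsilon$.

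The idea of recovering a bracket from a boundary element is known for free algebras; see \cite{MT1} for surface groups and \cite{CEG,VdB} for moment maps. Fox pairings of Poincar\'e duality groups are studied cohomologically in \cite{No}. The closest general framework is that of Brav and Dyckerhoff \cite{BD}, who express the duality of $(X,Y)$ as a relative Calabi--Yau structure. Our condition (B2) below is a consequence of that kind of duality, with no circle action involved. The related pre-Calabi--Yau structures \cite{KTV,Ye} encode noncommutative Poisson brackets in characteristic zero, together with all higher homotopies. They include an operation with one input and two outputs, so their bracket need not descend to homology. Rivera and Takeda \cite{RT} lift the local intersection pairing of a homology manifold to the cobar construction, in order to model the loop product and coproduct. We know of no earlier comparison of these structures with $\Upsilon$.

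We do not construct higher homotopies, except in the setting of Theorem~B(ii), where the axioms hold strictly. The bound $n\geq3$ cannot be lowered, since the bibracket of a surface is only quasi-Poisson \cite{MT2}.

\medskip
{\it Organization of the paper.} Section~\ref{sec1} is algebraic. In Section~\ref{sec2} we apply it to Poincar\'e pairs and prove parts (i) and (ii) of Theorem~A. Part (iii) is proved in Section~\ref{sec3} and Theorem~B in Section~\ref{sec4}.

\medskip
{\it Conventions.} The ground ring $\kk$ is commutative and non-zero. Differentials have degree $-1$, and the Koszul sign rule is in force. A \emph{free complex} is a bounded below complex of free modules. The shift $P[d]$ of a complex $P$ has the same differential, and $a\in P$ has degree $|a|_d=|a|+d$ in $P[d]$. Between chain maps, $\simeq$ means chain homotopy. We write $z=z'\otimes z''$ for a sum of homogeneous tensors, and $\Perm_{21},\Perm_{312}$ for the graded permutations. Paths are Moore paths, multiplied from left to right. A reference such as \cite[\S4.2]{MT3} is to Section~2 of Chapter~4.

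\section{Bibrackets in differential graded algebras}\label{sec1}

We derive a bibracket from a subalgebra equipped with a suitable derivation. Fix an integer $d$ and a finite set $S$, and put $R=\bigoplus_{x\in S}\kk e_x$.

\subsection{Derivations}\label{der}

An \emph{$R$-algebra} is a non-negatively graded differential graded (dg) algebra $A$ in which the $e_x$ are orthogonal idempotents of degree zero with sum $1$. It is \emph{semi-free} if its underlying graded algebra is the path algebra of a graded quiver with vertex set $S$. For a dg bimodule $N$, let $\Der(A,N)$ be the complex of derivations $A\to N$ vanishing on $R$. Such derivations correspond to bimodule maps defined on
$$
J=\operatorname{Ker}(A\otimes_RA\to A),
$$
via the universal derivation $\nabla b=b\otimes1-1\otimes b$. If $A$ is semi-free, then $J$ is a cofibrant bimodule, so that $\Der(A,-)$ preserves quasi-isomorphisms.

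Set $N^R=\bigoplus_xe_xNe_x$ and $N_\natural=N/[A,N]$, and let $p:N^R\to N_\natural$ be the projection. We give $A^{\otimes j}$ the outer bimodule structure. For $j\geq2$, we identify $(A^{\otimes j})_\natural$ with $A^{\otimes(j-1)}$ by moving the last factor to the front and multiplying it with the first. In this case $p$ has a section, the chain map $z\mapsto\sum_xe_xz\otimes e_x$.

The inner bimodule structure of $A^{\otimes2}$ is
$$a*z*b=(-1)^{|a||b|+|a||z'|+|b||z''|}z'b\otimes az''.$$
The chain map
$$
\Delta:A\longrightarrow(A^{\otimes2})^R,\qquad \Delta a=\sum_{x}\,(e_xa\otimes e_x-e_x\otimes ae_x)
$$
satisfies $p\Delta=0$ and $\Delta(ab)=a*\Delta b+\Delta a*b$.

Following \cite[Section 3]{VdB}, for $\theta,\eta\in\Der(A,A^{\otimes2})$ we put
$$
[\theta,\eta]=(\theta\otimes\id)\eta-(-1)^{|\theta||\eta|}(\id\otimes\eta)\theta.
$$
This is a derivation $A\to A^{\otimes3}$: in its value on a product $bc$, the two terms containing both $\theta(b)$ and $\eta(c)$ cancel.

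\subsection{Bibrackets up to homotopy}

Consider a chain map
$$H:A[d]\longrightarrow\Der(A,A^{\otimes2}),\qquad a\longmapsto H_a,$$
and write $\double{a}{b}=H_a(b)$. We call $H$ a \emph{Gerstenhaber bibracket up to homotopy} if
\begin{gather}
\double{ab}{c}\simeq a*\double{b}{c}+(-1)^{|b||c|_d}\double{a}{c}*b,\label{leib}\\
\double{a}{b}\simeq-(-1)^{|a|_d|b|_d}\,\Perm_{21}\double{b}{a},\label{anti}\\
\triple{a}{b}{c}\simeq0.\label{jac}
\end{gather}
Here each side is viewed as a chain map on a tensor product of shifted copies of $A$, and
\begin{align*}
\triple{a}{b}{c}={}&\double{a}{\double{b}{c}'}\otimes\double{b}{c}''
+(-1)^{|a|_d|bc|}\,\Perm_{312}\big(\double{b}{\double{c}{a}'}\otimes\double{c}{a}''\big)\\
&+(-1)^{|ab||c|_d}\,\Perm_{312}^2\big(\double{c}{\double{a}{b}'}\otimes\double{a}{b}''\big).
\end{align*}
With equalities in place of $\simeq$, these are the axioms of \cite[\S1.2]{MT3}. If $A$ is a free complex with flat homology, then the K\"unneth theorem turns $H$ into a Gerstenhaber bibracket of degree $d$ in $H_*(A)$.

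For $c\in A$, define a bimodule map $\iota_c:A^{\otimes2}\to A^{\otimes3}$ by $\iota_c(w)=(-1)^{|c||w'|}w'\otimes c\otimes w''$. The formula
$$
G_z=(-1)^{|z'||z''|}\,\iota_{z''}\circ H_{z'}
$$
defines a chain map $G:A^{\otimes2}[d]\to\Der(A,A^{\otimes3})$.

\begin{lemma}\label{tri}
If \eqref{anti} holds, then $\triple{a}{b}{c}\simeq\big([H_a,H_b]-G_{\double{a}{b}}\big)(c)$.
\end{lemma}

\begin{proof}
The first term of $\triple{a}{b}{c}$ is $(H_a\otimes\id)H_b(c)$. Put $y=\double{a}{c}$. Applying \eqref{anti} to $\double{c}{a}$ turns the second term into
$$
-(-1)^{|a|_d|b|_d+|b|_d|y'|}\,y'\otimes H_b(y'')=-(-1)^{|a|_d|b|_d}(\id\otimes H_b)H_a(c).
$$
Put $z=\double{a}{b}$ and $w=\double{z'}{c}$. Applying \eqref{anti} to $\double{c}{z'}$ turns the third term into
$$-(-1)^{|z''|(|c|_d+|w''|)}\,w'\otimes z''\otimes w''.$$
Since $|c|_d+|w''|\equiv|z'|+|w'|$ modulo $2$, this is $-G_z(c)$.
\end{proof}

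\subsection{Boundary data}

Let $A$ be a semi-free $R$-algebra and let $B\subset A$ be a dg subalgebra generated by a subquiver with the same vertices. For any $A$-bimodule $N$, restriction gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow\Der_B(A,N)\longrightarrow\Der(A,N)\longrightarrow\Der(B,N)\longrightarrow0.
\end{equation}
We view $B\otimes_RB=\bigoplus_xBe_x\otimes e_xB$ as a subbimodule of $B^{\otimes2}$. Let $u$ be a cycle of degree $d$ in $\Der(B,B\otimes_RB)$. For $m\in N^R$, put
$$
\rho_m(y'\otimes y'')=(-1)^{|m||y'|}\,y'my'',\qquad u_m=\rho_m\circ u.
$$
Then $m\mapsto u_m$ is a chain map $N^R[d]\to\Der(B,N)$, natural in $N$. We call $(A,B,u)$ a \emph{boundary datum} if the following two conditions hold.
\begin{itemize}
\item[(B1)] The cycle $[u,u]$ is a boundary in $\Der(B,B\otimes_RB\otimes_RB)$.
\item[(B2)] For $N=A^{\otimes2}$ and $N=A^{\otimes3}$, there is an isomorphism
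$$N_\natural[d]\cong\Der_B(A,N)[1]$$
in the derived category of $\kk$ which carries $p$ to the composition of $m\mapsto u_m$ with the connecting morphism of \eqref{ses}.
\end{itemize}

\begin{lemma}\label{key}
Let $(A,B,u)$ be a boundary datum, let $N$ be $A^{\otimes2}$ or $A^{\otimes3}$, and let $Q$ be a free complex.
\begin{itemize}
\item[(i)] Two chain maps $Q\to\Der(A,N)$ are homotopic if their restrictions to $B$ are homotopic. The same holds for any bimodule quasi-isomorphic to $N$.
\item[(ii)] Let $f:Q\to N^R[d]$ be a chain map. Then $u_f$ is homotopic to the restriction of a chain map $Q\to\Der(A,N)$ if and only if $pf\simeq0$. In that case, $u_f$ is equal to such a restriction.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the long exact sequence of homotopy classes of maps from $Q$ to \eqref{ses}. Since $p$ has a section, (B2) shows that all its connecting maps are onto. This gives (i), the last claim following because $\Der(A,-)$ and $\Der(B,-)$ preserve quasi-isomorphisms. By (B2), the connecting map sends $u_f$ to $pf$, which gives the equivalence in (ii). Finally, a homotopy with values in $\Der(B,N)$ lifts to $\Der(A,N)$, because $Q$ is free.
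\end{proof}

For $m,l\in(A^{\otimes2})^R$, define a $B$-bimodule map $\rho_{m,l}:B\otimes_RB\otimes_RB\to A^{\otimes3}$ by
$$
\rho_{m,l}(y_1\otimes y_2\otimes y_3)=(-1)^{|m||y_1|+|l||y_1y_2|}\,y_1m'\otimes m''y_2l'\otimes l''y_3.
$$

\begin{lemma}\label{comm}
If $\theta,\eta\in\Der(A,A^{\otimes2})$ restrict to $u_m,u_l$ on $B$, then
$$
[\theta,\eta]\big|_B=u_k+(-1)^{d|l|}\rho_{m,l}\circ[u,u],\qquad k=(\theta\otimes\id)l-(-1)^{|\theta||\eta|}(\id\otimes\eta)m.
$$
\end{lemma}

\begin{proof}
Apply the Leibniz rule for $\theta$ to the first tensor factor $y'l'$ of $\rho_l(y'\otimes y'')$. Apply the Leibniz rule for $\eta$ to the second tensor factor $m''y''$ of $\rho_m(y'\otimes y'')$. This gives
\begin{align*}
(\theta\otimes\id)\rho_l&=\rho_{(\theta\otimes\id)l}+(-1)^{d|l|}\rho_{m,l}\,(u\otimes\id),\\
(\id\otimes\eta)\rho_m&=\rho_{(\id\otimes\eta)m}+(-1)^{|\eta||m|}\rho_{m,l}\,(\id\otimes u).
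\end{align*}
Compose both identities with $u$. The lemma follows, since $|\theta||\eta|+|\eta||m|\equiv d|l|+d$ modulo $2$.
\end{proof}

\subsection{The bibracket of a boundary datum}

\begin{theor}\label{alg}
For any boundary datum $(A,B,u)$, there is a chain map $H:A[d]\to\Der(A,A^{\otimes2})$, unique up to homotopy, such that
\begin{equation}\label{bc}
H_a\big|_B=u_{\Delta a}\qquad\text{for all }a\in A.
\end{equation}
It is a Gerstenhaber bibracket up to homotopy.
\end{theor}

\begin{proof}
Existence follows from Lemma~\ref{key}(ii) and $p\Delta=0$. Uniqueness follows from Lemma~\ref{key}(i).

The derivations $H_{ab}$ and $a*H_b+(-1)^{d|b|}H_a*b$ have the same restriction to $B$, because $\Delta(ab)=a*\Delta b+\Delta a*b$. Lemma~\ref{key}(i) then gives \eqref{leib}.

Consider now the chain map $a\otimes b\mapsto[H_a,H_b]$ from $A[d]\otimes A[d]$ to $\Der(A,A^{\otimes3})$. Apply Lemma~\ref{comm} with $m=\Delta a$ and $l=\Delta b$. By (B1), the term containing $[u,u]$ is a null-homotopic chain map of $a\otimes b$. Since $H_a$ and $H_b$ vanish on $R$, we obtain $[H_a,H_b]|_B\simeq u_{k(a,b)}$, where
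$$
k(a,b)=\sum_x\Big(e_x\double{a}{b}\otimes e_x+(-1)^{|a|_d|b|_d}\,e_x\otimes\double{b}{a}e_x\Big).
$$
Thus $u_{k}$ extends to $A$ up to homotopy, and Lemma~\ref{key}(ii) implies that
$$
pk(a,b)=\double{a}{b}+(-1)^{|a|_d|b|_d}\,\Perm_{21}\double{b}{a}
$$
is null-homotopic. This is \eqref{anti}.

Put $z=\double{a}{b}$. By \eqref{anti},
$$
k(a,b)\simeq\sum_x\big(e_xz\otimes e_x-e_x\otimes(\Perm_{21}z)e_x\big)=(-1)^{|z'||z''|}\,\iota_{z''}(\Delta z').
$$
As $\iota_c\circ u_m=u_{\iota_c(m)}$, condition \eqref{bc} now gives $[H_a,H_b]|_B\simeq G_z|_B$. By Lemma~\ref{key}(i), we have $[H_a,H_b]\simeq G_z$, and Lemma~\ref{tri} yields \eqref{jac}.
\end{proof}

For $a\in e_xAe_y$, the derivation $u_{\Delta a}$ takes its values in the direct summand $Ae_y\otimes e_xA$ of $A^{\otimes2}$. Projecting onto this summand, we may assume that $H_a$ does too. In particular, the bibracket restricts to each algebra $e_xAe_x$.

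\section{Poincar\'e pairs}\label{sec2}

We associate a boundary datum with a Poincar\'e pair. From now on, $n\geq3$ and $d=2-n$.

\subsection{Duality}\label{pairs}

Let $(X,Y)$ have the homotopy type of a CW pair, with $X$ connected and $Y\neq\varnothing$. Let $[X]\in H_n(X,Y;\kk)$ and $[Y]=\partial[X]$. We say that $(X,Y)$ is a \emph{Poincar\'e pair of dimension $n$ over $\kk$} if the cap products
\begin{equation}\label{pd}
H^j(X,Y;L)\longrightarrow H_{n-j}(X;L),\qquad H^j(Y;L)\longrightarrow H_{n-1-j}(Y;L)
\end{equation}
are bijective for all $j$ and all local systems of $\kk$-modules on $X$ and on $Y$, respectively. Then so is $H^j(X;L)\to H_{n-j}(X,Y;L)$, by the five lemma. The class $[Y]$ is non-zero on every component of $Y$, so there are finitely many components.

We also need \emph{derived local systems}: functors $L$ from the fundamental $\infty$-groupoid of a space to the derived $\infty$-category of $\kk$. The chains $C_*(-;L)$ and cochains $C^*(-;L)$ are the colimit and limit of $L$. For example, the chains on the fibers of a fibration $E\to X$ form a derived local system with homology $H_*(E)$. All our systems are \emph{connective}, that is, their fibers have no homology in negative degrees.

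\begin{lemma}\label{post}
The three duality maps above are bijective for all connective derived local systems.
\end{lemma}

\begin{proof}
The claim holds for the Postnikov truncations $\tau_{\leq k}L$, by induction on $k$ and the five lemma. By duality, the cohomology with ordinary local coefficients vanishes in degrees $>n$. Hence in each fixed degree the cohomology of $\tau_{\leq k}L$ is eventually constant, and it equals that of $L=\lim\tau_{\leq k}L$. The same is true in homology, which vanishes in negative degrees.
\end{proof}

\subsection{Path algebras}\label{dict}

Let $S$ be a finite family of points of $Y$ meeting every component. Repetitions are allowed, and relative chains are understood as mapping cones. Let $\Omega_{xy}$ be the space of paths in $X$ from $x$ to $y$. Concatenation makes $\bigoplus_{x,y\in S}C_*(\Omega_{xy})$ an $R$-algebra. Choose a semi-free $R$-algebra $B$ with a surjective quasi-isomorphism onto the corresponding algebra for $Y$. By adding arrows, extend it to such a resolution $A\supset B$ for $X$.

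We use the standard equivalence between dg $A$-bimodules and derived local systems on $X\times X$; see \cite{Ma} and \cite[Section 5]{BD}. The systems freely generated at the points of $S\times S$ are compact generators, and they correspond to the bimodules $Ae_x\otimes e_yA$. The bimodules $A$ and $A\otimes_RA$ correspond to the direct images $\diag_!\kk$ of the constant systems on $X$ and on $S$ under the diagonal. Here $\diag_!$ is left adjoint to restriction.

For a bimodule $N$, let $\underline N$ be the restriction of the corresponding system to the diagonal. Adjunction and the projection formula give
\begin{equation}\label{dic}
\begin{gathered}
\Der(A,N)\cong C^*(X,S;\underline N)[1],\qquad \Der(B,N)\cong C^*(Y,S;\underline N)[1],\\
N^R=C_*(S;\underline N),\qquad A\otimes^{\mathbb L}_{A\otimes A^{op}}N\cong C_*(X;\underline N).
\end{gathered}
\end{equation}
These identifications are natural in $N$ and in the spaces. They transform \eqref{ses} into the cochain sequence of the triple $(X,Y,S)$. A derivation of degree $j$ has cohomological degree $1-j$. For the cofibrant bimodules $N=A^{\otimes j}$ with $j\geq2$, the map $C_*(S;\underline N)\to C_*(X;\underline N)$ is $p:N^R\to N_\natural$.

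\subsection{The boundary datum of a pair}\label{datum}

If $L$ is connective, then $H^j(S;L)=0$ for $j\geq1$. Therefore
\begin{equation}\label{relS}
H^j(Y,S;L)=H^j(Y;L)\cong H_{n-1-j}(Y;L)\qquad\text{for }j\geq2.
\end{equation}
Take $j=n-1$ and $L=\underline{B\otimes_RB}$. We obtain a cycle $u\in\Der(B,B\otimes_RB)$ of degree $d$, unique up to boundaries, such that
\begin{equation}\label{defu}
u\cap[Y]=\varepsilon_n\sum_{x\in S}[e_x\otimes e_x]\ \in H_0(Y;L).
\end{equation}
The sign $\varepsilon_n=\pm1$ is fixed once and for all as follows. If $Y=S^{n-1}$ and $S$ is one point, we can take for $B$ the free algebra $\kk[\mu]$. Here $\mu$ is the class of degree $n-2$ adjoint to the oriented sphere, as in \cite[\S6.4]{MT3}. Over $\ZZ$, the class $u$ is a generator, so $u(\mu)=\pm1\otimes1$. We choose $\varepsilon_n$ so that $u(\mu)=1\otimes1$.

\begin{lemma}\label{isdatum}
The triple $(A,B,u)$ is a boundary datum.
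\end{lemma}

\begin{proof}
The cycle $[u,u]$ has degree $2d$. Its class lies in $H^{2n-3}(Y,S;L')$ for a connective system $L'$. By \eqref{relS}, this group is $H_{2-n}(Y;L')=0$. This proves (B1).

Let $N=A^{\otimes2}$ or $A^{\otimes3}$. By \eqref{dic} and Lemma~\ref{post},
$$
\Der_B(A,N)[1]\cong C^*(X,Y;\underline N)[2]\cong C_*(X;\underline N)[d]\cong N_\natural[d].
$$
The connecting morphism of \eqref{ses} factors through the coboundary of the pair $(X,Y)$. Up to sign, duality identifies this coboundary with the inclusion $C_*(Y;\underline N)\to C_*(X;\underline N)$. Now apply the naturality of the cap product to the $B$-bimodule map
$$\rho:N^R\otimes(B\otimes_RB)\longrightarrow N.$$
By \eqref{defu}, the morphism $m\mapsto u_m\cap[Y]$ is, up to sign, the inclusion $C_*(S;\underline N)\to C_*(Y;\underline N)$. The composition of the two inclusions is $p$, which proves (B2).
\end{proof}

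Theorem~\ref{alg} now provides a bibracket in $A$. The complexes $e_xAe_y$ and $C_*(\Omega_{xy})$ are free and quasi-isomorphic, hence homotopy equivalent. We thus obtain homotopy classes of chain maps
\begin{equation}\label{br}
C_*(\Omega_{xy})[d]\otimes C_*(\Omega_{zw})\longrightarrow C_*(\Omega_{zy})\otimes C_*(\Omega_{xw})
\end{equation}
satisfying both Leibniz rules, the antisymmetry and the Jacobi identity up to homotopy. We call them the \emph{bibracket of $(X,Y)$}.

For $\gamma\in B$ of degree zero, $u(\gamma)=0$ because $d<0$. Hence $\double{-}{\gamma}=0$, and $\double{\gamma}{-}\simeq0$ by \eqref{anti}. By the Leibniz rules, the maps \eqref{br} commute with changes of base points along paths in $Y$.

\subsection{Naturality}

The next theorem, with $x=y=z=w$, gives parts (i) and (ii) of Theorem~A.

\begin{theor}\label{nat}
The maps \eqref{br} depend only on $(X,Y)$, on $[X]$ and on the points $x,y,z,w\in Y$. They are preserved by every map $f:(X,Y)\to(X',Y')$ of $n$-dimensional Poincar\'e pairs such that $f_*[X]=[X']$ and $\Omega f$ is an isomorphism in homology with coefficients in $\kk$.
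\end{theor}

\begin{proof}
Since $f_*[Y]=[Y']$, the family $f(S)$ meets every component of $Y'$. Use it to form $(A',B',u')$ and $H'$. The map $f$ lifts to a quasi-isomorphism $\phi:A\to A'$ with $\phi(B)\subset B'$.

Let $L$ be a connective system on $X'$. As $\phi$ is a quasi-isomorphism, $f$ induces isomorphisms between the homology and cohomology of $X'$ with coefficients in $L$ and those of $X$ with coefficients in $f^*L$. By duality and $f_*[X]=[X']$, it also induces an isomorphism $H_*(X,Y;f^*L)\to H_*(X',Y';L)$. By the five lemma,
$$f_*:H_*(Y;f^*L)\longrightarrow H_*(Y';L)$$
is an isomorphism.

Take $L=\underline{A'\otimes_RA'}$. The cycles $\phi^{\otimes2}u$ and $u'\phi$ of $\Der(B,A'\otimes_RA')$ define classes in $H^{n-1}(Y;f^*L)$. By \eqref{defu} and the projection formula, their cap products with $[Y]$ have the same image under $f_*$. So these cycles are homologous. It follows from \eqref{bc} that the chain maps
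$$
a\longmapsto\phi^{\otimes2}H_a\qquad\text{and}\qquad a\longmapsto H'_{\phi(a)}\,\phi
$$
from $A[d]$ to $\Der(A,A'\otimes A')$ have homotopic restrictions to $B$. By Lemma~\ref{key}(i), they are homotopic. Thus $f$ preserves \eqref{br}. The case $f=\id$ shows that the choices of $A$, $B$, $u$ and $H$ are irrelevant.

It remains to enlarge $S$ to a family $S'$. Under \eqref{dic}, restricting derivations to the paths with endpoints in $S$ corresponds to the map $C^*(X,S';-)\to C^*(X,S;-)$. For $x\in S$, the components with values in $Be_x\otimes e_xB$ of the classes $u$ defined by $S$ and $S'$ agree: by \eqref{relS} and \eqref{defu}, they are dual to the same class. Hence the bibracket defined by $S'$ restricts to a solution of \eqref{bc}, up to homotopy, for $S$. Lemma~\ref{key}(i) completes the proof.
\end{proof}

\subsection{Spherical boundary}

Suppose that $Y\simeq S^{n-1}$, with its orientation class. Take $S=\{\star\}$ and $B=\kk[\mu]$; here the resolution need not be surjective. A derivation of $B$ is determined by its value on $\mu$, and \eqref{bc} becomes
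\begin{equation}\label{moment}
\double{a}{\mu}=a\otimes1-1\otimes a.
\end{equation}
In other words, $\mu$ is a moment map. This property characterizes the bibracket in every model.

\begin{lemma}\label{rigid}
Let $E$ be a non-negatively graded dg algebra, free as a complex, and let $\phi:A\to E$ be a quasi-isomorphism. Let $\nu\in E$ be a cycle homologous to $\phi(\mu)$. Let $F:E[d]\to\Der(E,E^{\otimes2})$ be a chain map such that $F_a(\nu)=a\otimes1-1\otimes a$ for all $a\in E$. Then $\phi$ carries the bibracket of $(X,Y)$ to $F$, up to homotopy.
\end{lemma}

\begin{proof}
The chain maps $a\mapsto\phi^{\otimes2}H_a$ and $a\mapsto F_{\phi(a)}\phi$ take values in $\Der(A,E^{\otimes2})$. Their evaluations at $\mu$ are homotopic, by \eqref{moment}. Apply Lemma~\ref{key}(i).
\end{proof}

Since $A$ is semi-free, such a map $\phi$ exists whenever $E$ is connected to $C_*(\Omega_{\star\star})$ by a chain of quasi-isomorphisms.

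\section{Comparison with the intersection bibracket}\label{sec3}

Let $M$ be a compact connected smooth oriented $n$-manifold with $\partial M\neq\varnothing$. Take points $\star_1,\dots,\star_4\in\partial M$ belonging to $S$, and abbreviate $\Omega_{\star_i\star_j}$ to $\Omega_{ij}$. The bibracket of $(M,\partial M)$ induces a map
$$
\Theta:H_*(\Omega_{12})\otimes H_*(\Omega_{34})\longrightarrow H_*(\Omega_{32}\times\Omega_{14}).
$$
We prove that it equals the map $\Upsilon$ of \cite[\S4.4]{MT3}. Both maps commute with changes of base points along paths in $\partial M$, so we may assume that the four points are distinct. Fix $a\in H_p(\Omega_{12})$ and $b\in H_q(\Omega_{34})$. In this section, $\pm$ denotes a sign depending only on $n,p,q$, and not on $M$ or $\kk$.

\subsection{A cohomological formula}\label{cohom}

Let $E_{ij}$ be the space of pairs of paths $(\alpha',\alpha'')$ going from $\star_i$ to some point of $M$, and from that point to $\star_j$. The middle point defines a fibration $E_{ij}\to M$. Its system of fiberwise chains is
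$$L_{ij}=\underline{Ae_j\otimes e_iA},$$
where $e_i=e_{\star_i}$. Cutting a path at a variable time gives a map $\Omega_{12}\times I\to E_{12}$, where $I=[0,1]$. Let
$$
\sigma(a)\in H_{p+1}(M,\{\star_1,\star_2\};L_{12})
$$
be the image of $a\times[I]$. Its boundary is $\pm\Delta a$. Define $\sigma(b)$ in the same way, and put $S_0=\{\star_3,\star_4\}$.

Let $U\subset\partial M$ be the union of two small disjoint closed discs centered at $\star_1,\star_2$ and missing $S_0$. Let $U^c$ be the closure of $\partial M\setminus U$. Lefschetz duality for $(M;U,U^c)$ extends to connective systems as in Lemma~\ref{post}. It gives a class
$$
h\in H^{n-p-1}(M,U^c;L_{12})\qquad\text{with}\qquad h\cap[M]=\sigma(a)\in H_{p+1}(M,U;L_{12}).
$$
Then $h\cap\sigma(b)$ lies in $H_*(M;L_{12}\otimes L_{34})=H_*(E_{12}\times_ME_{34})$. Consider the reconnection map
$$
r:E_{12}\times_ME_{34}\longrightarrow\Omega_{32}\times\Omega_{14},\qquad(\alpha',\alpha'',\beta',\beta'')\longmapsto(\beta'\alpha'',\alpha'\beta'').
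$$

\begin{lemma}\label{theta}
We have $\Theta(a\otimes b)=\pm\,r_*(h\cap\sigma(b))$.
\end{lemma}

\begin{proof}
We first show that $h=\pm H_a$ in $H^*(M,S_0;L_{12})$. The restriction of $h$ to $(\partial M,U^c)$ is dual to $\partial\sigma(a)=\pm\Delta a\in H_p(U;L_{12})$. For $i=1,2$, consider the class of $(\partial M,U^c)$ dual to $e_i\otimes e_i$ at the center $\star_i$ of a disc. By \eqref{relS} and \eqref{defu}, it restricts on $(\partial M,S_0)$ to the corresponding component of $\pm u$. By naturality in the coefficients, $h$ therefore restricts to $\pm u_{\Delta a}$ on $(\partial M,S_0)$, as does $H_a$.

The kernel of the restriction from $(M,S_0)$ to $(\partial M,S_0)$ is the image of $H^*(M,\partial M;L_{12})$. By Lemma~\ref{key}(i), this group already maps to zero in $H^*(M,S;L_{12})$. Hence $h=\pm H_a$ on $(M,S_0)$.

It remains to evaluate $H_a$ on $b$, that is, to evaluate the corresponding bimodule map on $\nabla b\in e_3Je_4$. The fiber of $\diag_!L$ over $(\star_3,\star_4)$ is $C_*(M;L\otimes L_{34})$ for any system $L$. In particular, $H_q(e_3Je_4)=H_{q+1}(M,S;L_{34})$. The boundary map from this group to $H_q(S;L_{34})$ is injective, because the fiber of $E_{34}$ over $\star_3$ carries all the homology of $E_{34}$. The classes $\nabla b$ and $\pm\sigma(b)$ have the same boundary, so they are equal.

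For $N=Ae_2\otimes e_1A$, the bimodule map adjoint to a cohomology class with coefficients in $\underline N$ is obtained by applying $\diag_!$ to that class and composing with the counit $\diag_!\underline N\to N$. On the fiber over $(\star_3,\star_4)$, the first map is the cap product and the second is induced by $r$. Thus $H_a(b)=\pm\,r_*(H_a\cap\sigma(b))$. As $\sigma(b)$ is a class relative to $S_0$, we may replace $H_a$ by $\pm h$.
\end{proof}

\subsection{Polycycles}

We recall the definition of $\Upsilon$ from \cite[\S\S3.3, 4.2--4.4]{MT3}. The class $a$ is represented by a \emph{polycycle}. This is a compact oriented $p$-manifold with faces $K$, with weights in $\kk$ on its components, with identifications of faces, and with a compatible smooth map to $\Omega_{12}$. The paths of the family meet $\partial M$ only at their endpoints. The quotient $\bar K$ of $K$ by the identifications is a compact polyhedron. It carries a class $[\bar K]$ which maps to $a$. This class is characterized by being equal, modulo the image of $\partial K$, to the image of the weighted fundamental class of $(K,\partial K)$.

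Represent $b$ by a polycycle $K'$ such that the evaluation map
$$K\times I\times K'\times I\longrightarrow M\times M$$
is transversal to the diagonal on every face. The preimage $D$ of the diagonal inherits an orientation, weights and identifications, and becomes a polycycle. Cutting the two paths at their common point maps $\bar D$ to $E_{12}\times_ME_{34}$. The class $\Upsilon(a\otimes b)$ is $\pm\,r_*$ of the image of $[\bar D]$.

\begin{lemma}\label{ups}
We have $\Upsilon(a\otimes b)=\pm\,r_*(h\cap\sigma(b))$.
\end{lemma}

\begin{proof}
Let $\tau$ be the Thom class of the diagonal. The cap product with $\tau$, followed by the retraction of a tubular neighborhood, defines the Gysin map
$$
\diag^!:H_*\big((M,U)\times(M,S_0);L_{12}\boxtimes L_{34}\big)\longrightarrow H_{*-n}(M;L_{12}\otimes L_{34});
$$
see \cite[VIII.13]{Do}, and \cite{CK} for fibrations. As usual, $U$ and $S_0$ are first pushed into an external collar. Gysin maps commute with cap products, and $\diag^!([M]\times\xi)=\pm\xi$ for any class $\xi$. Therefore
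$$
\diag^!\big(\sigma(a)\times\sigma(b)\big)=\diag^!\big((h\cap[M])\times\sigma(b)\big)=\pm\,h\cap\sigma(b).
$$

Put $Z=\bar K\times I\times\bar K'\times I$. The class $\sigma(a)\times\sigma(b)$ is the image of
$$\zeta=[\bar K]\times[I]\times[\bar K']\times[I]$$
under the cutting map $Z\to E_{12}\times E_{34}$. The identifications in $D$ are the restrictions of those in $K\times I\times K'\times I$. So the preimage of the diagonal in $Z$ is $\bar D$, and it avoids the endpoints of both intervals. The cap product of $\zeta$ with the pull-back of $\tau$ defines compatible homology classes in all the neighborhoods of $\bar D$. Since $Z$ and $\bar D$ are compact polyhedra, these classes come from a unique class $\xi\in H_{p+q+2-n}(\bar D)$. By naturality, $\xi$ maps to $\pm\diag^!(\sigma(a)\times\sigma(b))$.

Apply the naturality of the cap product to the projection $K\times I\times K'\times I\to Z$. It shows that, modulo the image of $\partial D$, the class $\xi$ is the image of the cap product of the weighted fundamental class of $K\times I\times K'\times I$ with the pull-back of $\tau$. By transversality, the latter product is $\pm$ the weighted fundamental class of $(D,\partial D)$. This property characterizes $\pm[\bar D]$. Hence $\xi=\pm[\bar D]$, and the lemma follows.
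\end{proof}

\subsection{The sign}

We can now prove part (iii) of Theorem~A.

\begin{theor}\label{compare}
For any ring $\kk$, we have $\Theta=\Upsilon$.
\end{theor}

\begin{proof}
By Lemmas~\ref{theta} and~\ref{ups}, $\Theta=\epsilon\,\Upsilon$ in bidegree $(p,q)$, for a sign $\epsilon$ depending only on $n,p,q$. Both maps vanish if $p+q<n-2$. In the remaining bidegrees, it suffices to find one manifold for which $\Theta=\Upsilon\neq0$ over $\ZZ$.

Take the connected sum of three copies of each $S^k\times S^{n-k}$ with $1\leq k\leq n-1$, and let $M$ be the exterior of a ball in it. Use a single base point. The manifold $M$ is homotopy equivalent to a wedge of spheres. Its Pontryagin ring $E$ is the free product of one Laurent polynomial ring for each circle and one polynomial ring for each higher sphere. Choosing representing cycles in the Kan loop group of the wedge, where the circles give invertible vertices, we see that the chain algebra is quasi-isomorphic to $E$ with zero differential. By \cite[\S\S5.1, 6.4]{MT3}, $\Upsilon$ is a bibracket in $E$ with moment map $\mu$. Lemma~\ref{rigid} gives $\Theta=\Upsilon$ for this manifold.

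If $p+q\geq n-2$, choose $0\leq i\leq p$ and $0\leq j\leq q$ with $i+j=n-2$. Let $x,y\in E$ be the generators given by the factors of a summand $S^{i+1}\times S^{j+1}$. Let $z_1,z_2\in E$ be the generators of degree one given by $2$-spheres in two further summands. The spheres of $x$ and $y$ meet transversally in one point, so $\double{x}{y}\neq0$ by \cite[\S5.3]{MT3}. Generators from different summands have disjoint representatives, so their bibracket is zero. By the Leibniz rules,
$$
\double{xz_1^{p-i}}{yz_2^{q-j}}=\pm\big(\double{x}{y}*z_1^{p-i}\big)z_2^{q-j}\neq0.
$$
Since $E\otimes E$ is torsion-free, $\epsilon=1$.
\end{proof}

\subsection{Remarks}\label{remarks}

1. In \cite{MT3}, $M$ need not be compact. Any finitely many loop homology classes come from a compact submanifold of codimension zero containing a neighborhood of $\star$ in $M$, and $\Upsilon$ can be computed there. So the axioms for $\Upsilon$ follow from the compact case.

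2. Homotopy invariance also extends to non-compact $M$. Lemma~\ref{ups} and its proof remain valid when $h$ has compact support. The group $H_c^*(M,\partial M;L_{12})\cong H_*(E_{12})$ is generated by the fiber over $\star_1$, so it consists of coboundaries of classes of $(\partial M,S_0)$. Hence $h$ is the only class in $H_c^*(M,S_0;L_{12})$ restricting to $\pm u_{\Delta a}$, where $u$ is defined by \eqref{defu} with compact supports. This description, and therefore $\Upsilon$, is preserved by oriented proper homotopy equivalences of pairs.

\section{Punctured manifolds}\label{sec4}

We prove Theorem~B.

\subsection{Homotopy equivalences}

The next theorem contains Theorem~B(i).

\begin{theor}\label{iff}
Let $(X,Y)$ and $(X',Y')$ be $n$-dimensional Poincar\'e pairs with spherical boundaries. Let $f:X\to X'$ be a based map inducing an isomorphism of Pontryagin algebras. The following are equivalent:
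\begin{itemize}
\item[(i)] $f$ preserves the bibrackets up to chain homotopy;
\item[(ii)] $f$ preserves the induced operations $\Theta$, $\Theta'$ in homology;
\item[(iii)] $f_*\mu=\mu'$.
\end{itemize}
\end{theor}

\begin{proof}
Lemma~\ref{rigid} with $E=A'$ shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii) and put $\nu=f_*\mu$. By \eqref{moment}, we have
$$\Theta'(c\otimes\nu)=\Theta'(c\otimes\mu')=c\times1-1\times c$$
for all $c$. Taking $c=\mu'$ and $c=\nu$, and using the antisymmetry, we get
$$
\mu'\times1-1\times\mu'=\Theta'(\mu'\otimes\nu)=-\Perm_{21}\Theta'(\nu\otimes\mu')=\nu\times1-1\times\nu.
$$
Both classes have positive degree, so projecting to the first factor gives $\mu'=\nu$.
\end{proof}

For simply connected spaces and $\kk=\mathbb Q$, the Hurewicz map of the loop space is injective. Condition (iii) then says that $f$ preserves the class of the boundary in $\pi_{n-1}\otimes\mathbb Q$.

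\begin{corol}
Let $W$ be a closed connected oriented manifold of dimension $n\geq3$, and let $M$ be the exterior of a ball in $W$. The Pontryagin algebra of $M$ with its bibracket depends, up to isomorphism, only on the oriented homotopy type of $W$.
\end{corol}

\begin{proof}
By a theorem of Hopf (see \cite{Ep}), a homotopy equivalence $W\to W'$ of degree one is homotopic to a map which sends a ball homeomorphically onto a ball, and its exterior $M$ to the exterior $M'$. The restriction $M\to M'$ is bijective on $\pi_1$. By excision and the five lemma, it is bijective on the homology of the universal covers. So it is a homotopy equivalence, and Theorem~\ref{nat} applies.
\end{proof}

\subsection{Algebraic models}

Assume now that $W$ is simply connected, that $n\geq4$, and that $\kk$ is a field of characteristic zero. Lambrechts and Stanley \cite{LS} proved that the polynomial de Rham algebra of $W$ is weakly equivalent to a finite-dimensional commutative dg algebra $P$ satisfying Poincar\'e duality in dimension $n$, with $P^0=\kk$ and $P^1=0$. Let $C$ be the dual coalgebra. By Adams' theorem \cite{Ad}, its cobar construction is a model for $C_*(\Omega W)$. Since $C_1=C_{n-1}=0$, this cobar construction has the form
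$$
T(V\oplus\kk e),\qquad V=s^{-1}(C_2\oplus\dots\oplus C_{n-2}),\qquad|e|=n-1.
$$
We normalize $e$ so that it corresponds to the oriented top cell of $W$ in the Adams--Hilton model; up to the sign convention, $e=s^{-1}[W]$.

The tensor algebra $T(V)$ is a dg subalgebra, and $\nu=\partial e$ lies in $V\otimes V$. The tensor $\nu$ is non-degenerate by duality, and $\Perm_{21}\nu=-\nu$ because $P$ is commutative. Define a bilinear form $\beta$ on $V$ by $\beta(v,\nu')\nu''=-v$. Up to the signs of desuspension, $\beta$ is the intersection form of $C$. The formula
\begin{equation}\label{const}
\double{v}{w}=\beta(v,w)\,1\otimes1\qquad(v,w\in V)
\end{equation}
extends by the Leibniz rules to $T(V)$. The result is antisymmetric because $\beta$ is, and its tribracket is zero because it vanishes on generators. Up to sign conventions, this is the bibracket which \cite[Section 5]{BCER} associates with the cyclic coalgebra $C_2\oplus\dots\oplus C_{n-2}$.

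\begin{theor}\label{model}
The bibracket \eqref{const} is a chain map. The dg algebra $T(V)$ is a model for $C_*(\Omega M)$ in which \eqref{const} represents the bibracket of $(M,\partial M)$. In particular, $H_*(T(V))$ is isomorphic to the Pontryagin algebra of $M$ with its intersection bibracket.
\end{theor}

\begin{proof}
Write $F_a=\double{a}{-}$. The definition of $\beta$ and the antisymmetry of $\nu$ give
\begin{equation}\label{Fnu}
F_a(\nu)=a\otimes1-1\otimes a
\end{equation}
for $a\in V$. Both sides satisfy the same Leibniz rule in $a$, so \eqref{Fnu} holds for all $a\in T(V)$.

We claim that a derivation $\theta:T(V)\to T(V)^{\otimes2}$ with $\theta(\nu)=0$ is zero. Otherwise, let $\ell$ be the maximal word length in the first tensor factor of the elements $\theta(v)$, $v\in V$. Let $\theta_\ell$ be the corresponding component of $\theta|_V$. The component of length $\ell+1$ of $\theta(\nu)$ is $\sum\pm\nu'\theta_\ell(\nu'')$. It is non-zero because $\nu$ is non-degenerate, a contradiction. By \eqref{Fnu} and $\partial\nu=0$, the derivation $[\partial,F_a]-F_{\partial a}$ vanishes on $\nu$. It is therefore zero, and $F$ is a chain map.

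The space $M$ is simply connected, its integral homology vanishes in degrees $\geq n-1$, and $H_{n-2}(M;\ZZ)$ is free. So it is homotopy equivalent to a complex whose cells of positive dimension have dimensions $2,\dots,n-2$. Its Adams--Hilton model \cite{AH} is a dg algebra $T(V_0)$ with generators of degrees $1,\dots,n-3$. A model for $W$ is $T(V_0\oplus\kk e_0)$, where $\partial e_0$ represents $\mu$. Choose a quasi-isomorphism
$$\phi:T(V_0\oplus\kk e_0)\longrightarrow T(V\oplus\kk e)$$
realizing the identification of the two models of $C_*(\Omega W)$.

For degree reasons, $\phi$ maps $T(V_0)$ into $T(V)$. By our normalization, $\phi(e_0)=e+t$ for some $t\in T(V)$. Thus $\phi(\partial e_0)$ is homologous to $\nu$ in $T(V)$.

A homomorphism of free dg algebras generated in positive degrees is a quasi-isomorphism if and only if it is so on indecomposables. There are no generators of degree $n-2$, so $e_0$ and $e$ span direct summands of the complexes of indecomposables. Hence $\phi:T(V_0)\to T(V)$ is a quasi-isomorphism. By \eqref{Fnu} and Lemma~\ref{rigid}, the bibracket \eqref{const} represents that of $(M,\partial M)$. The last claim follows from Theorem~\ref{compare}.
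\end{proof}

\end{document}
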